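# Lifetime of spin memory and convergence of linked cluster expansions in tilted Fermi-Hubbard chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tilted potential slows the relaxation of spin in the disordered Fermi-Hubbard chain. Numerical linked cluster expansions (NLCE) have shown this in the thermodynamic limit, but finite-time simulations cannot tell whether, or when, the spin pattern gives way. Here, we determine this time scale rigorously at large tilt $V$. For any nonzero interaction and disorder, a periodic pattern of singly occupied and empty sites whose closest opposite spins are $d$ sites apart has a spin lifetime of exact order $V^{2d}$. For the quarter-filled density wave the lifetime is of order $V^4$, also without disorder, and the imbalance converges to that of a Heisenberg chain with explicit couplings. Furthermore, we prove that the cluster size needed by NLCE on this time scale does not grow with $V$. As $V\to\infty$, their error decreases superexponentially with cluster size, whereas that of open chains decreases only as the inverse length.

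---

*Introduction.–* Many-body localized systems keep a local memory of their initial state [1]. In the Fermi-Hubbard chain with spin-independent disorder, this memory appears to be only partial: charge freezes on accessible times, while spin relaxes [2]. The spin motion has been explained by random Heisenberg models, derived under the assumption that the charges are localized [3,4]. A linear potential offers a second route to slow dynamics [5,6], and tilted Hubbard chains show long-lived density waves in experiment [7].

Richter and Pal [8] studied such quenches in the thermodynamic limit using NLCE for inhomogeneous systems [9]. They found that NLCE outperform simulations of finite systems. They also found that a tilt suppresses spin relaxation: for a quarter-filled density wave at $V=16$, they saw no substantial decay up to $t=250$. The slowdown depended strongly on the initial state, and its analysis was left open.

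The difficulty is to control long times and infinite size together. Low-order effective Hamiltonians [7] and the nearest-neighbor exchange in a tilt [10,11] are known, and time scales in Stark chains have been estimated by counting hops [12]. Localization has been proved at fixed particle number [13,14]. Prethermalization theorems and related bounds [15–18] control effective Hamiltonians or spreading in large systems, but do not fix the time at which a given spin pattern decays. General finite-size estimates require a size proportional to $t$ [19].

In this Letter, we prove matching upper and lower bounds on the spin lifetime at positive density, identify the relaxation curve, and establish the advantage of NLCE over open chains in this regime. We use a local Schrieffer-Wolff transformation [20] with a cutoff on small denominators, in the spirit of Ref. [17]. The new steps are to show which of its terms act on the given state, to compute the exchange at every distance, and to control charge defects when there is no disorder to pin them. Full proofs are in the supplemental material.

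*Models & Observables.–* We consider open chains with

$$
H=-\sum_{x,\sigma}(c^\dagger_{x+1,\sigma}c_{x,\sigma}+\text{h.c.})+\sum_x\big[Un_{x\uparrow}n_{x\downarrow}+(\epsilon_x+Vx)n_x\big],\tag{1}
$$

where $U\ne0$ is fixed and $V$ is large. The initial state is a periodic pattern of empty sites and single particles, with positions $x_j$ and spins $s_j=\pm1$. Both spin directions occur, and $d$ denotes the smallest distance between opposite spins. The main example is the state $|\psi_2\rangle=|\cdots\uparrow0\downarrow0\cdots\rangle$ of Ref. [8], which has $d=2$. We treat two cases.

- **(a)** The $\epsilon_x$ are independent and uniform in $[-W,W]$ with $W>0$, and the pattern is arbitrary.
- **(b)** The state is $|\psi_2\rangle$, and $\epsilon$ is a fixed bounded potential with $|\epsilon_{x+1}-\epsilon_x|\le|U|/6$. This includes $\epsilon=0$.

With $N$ particles, $m_x=n_{x\uparrow}-n_{x\downarrow}$, and $\mathbb E$ the disorder average, the imbalances are

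$$
\mathcal I_s(t)=\frac1N\sum_js_j\,\mathbb E\langle m_{x_j}(t)\rangle,\qquad 
\mathcal I_{\rm ch}(t)=\frac1N\sum_j\mathbb E\langle n_{x_j}(t)\rangle .
$$

For random or periodic potentials their thermodynamic limits exist by the Lieb-Robinson bound [21]. In that limit, the *lifetime* $t_\eta$ is the first time at which $\mathcal I_s\le1-\eta$. Constants $c,C>0$ never depend on $V$, $t$, or the chain length.

*Numerical linked cluster expansions.–* For NLCE we take alternating spins with equal spacing $d$, and build clusters from cells of $d$ sites. Let $G_n(t)$ be $n$ times the spin imbalance of an open chain of $n$ cells, with $G_0=G_{-1}=0$. Translation by one cell flips all spins and shifts the energy by a constant, so all translates agree after disorder averaging. The inclusion-exclusion weights are therefore $G_k-2G_{k-1}+G_{k-2}$. As in clean chains [22], their sum to order $n$ telescopes:

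$$
\mathcal I^{\rm NLCE}_n=G_n-G_{n-1},\qquad\text{whereas}\qquad \mathcal I^{\rm OBC}_n=G_n/n .\tag{2}
$$

*Spin lifetime in the tilted lattice.–* Our first result shows that a single integer governs the dependence on the initial state.

**Theorem 1.** *In case (a), and for $|\psi_2\rangle$ with $\epsilon=0$, there is $\eta_0>0$ such that, for each $\eta\in(0,\eta_0)$ and all sufficiently large $V$,*

$$
c\,V^{2d}\le t_\eta\le C\,V^{2d}.\tag{3}
$$

The plateau of $|\psi_2\rangle$ therefore ends at a time of order $V^4$. The states $|\uparrow\downarrow\uparrow\downarrow\cdots\rangle$ and $|\uparrow\uparrow\downarrow\downarrow\cdots\rangle$, which relaxed faster in Ref. [8], have lifetimes of order $V^2$.

Longer memory is possible at the same quarter filling. In case (a), the pattern that repeats $k$ up spins, $k$ holes, $k$ down spins and $k$ holes has a lifetime of order $V^{2k+2}$.

*Relaxation on the time scale $V^{2d}$.–* To each pair $b$ of consecutive particles at sites $x$ and $x+d$, assign $h_b=-J_b\,\mathbf S_j\cdot\mathbf S_{j+1}$ with

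$$
J_b=\frac{2U}{(d!)^2}\left[\binom{2d}{d}-\binom{d}{d/2}^{2}\frac{U}{U-\delta_b}\right],\qquad
\delta_b=\epsilon_x+\epsilon_{x+d}-2\epsilon_{x+d/2}.\tag{4}
$$

The second term is absent for odd $d$. For $d=1$, Eq. (4) gives $J=4U$, the large-tilt limit of the known exchange [11]. Let $F(\tau)$ be the disorder-averaged imbalance of the same spins evolved with $\sum_bh_b$.

**Theorem 2.** *Assume (a) or (b), and that no two particles are closer than $d$. There is $\gamma=\gamma(d)>0$ such that, for large $V$, every chain length, and $0\le t\le V^{2d+\gamma}$,*

$$
\big|\mathcal I_s(t)-F(t/V^{2d})\big|+\big|\mathcal I_{\rm ch}(t)-1\big|\le CV^{-\gamma}.\tag{5}
$$

For $|\psi_2\rangle$, $F$ describes a Néel quench with couplings

$$
J_b=U\,\frac{U-3\delta_b}{U-\delta_b}.\tag{6}
$$

Let $p_W$ be the probability density of $\delta_b$. In the infinite chain, as $\tau\downarrow0$,

$$
1-F(\tau)=\begin{cases}U^2\tau^2+O(\tau^3), & \epsilon=0,\\[2pt] 4\pi U^2p_W(U)\,\tau+o(\tau), & |U|<4W.\end{cases}\tag{7}
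$$

Disorder thus speeds up the onset of relaxation, through rare bonds with $\delta_b\approx U$. For the parameters $U=W=4$ of Ref. [8], $p_W(U)=7/128$ and the slope is $7\pi/2$. The leading term predicts a loss of about $0.04$ at $V=16$ and $t=250$. This is compatible with the reported plateau, although our error bound does not certify so moderate a tilt.

Theorem 2 has two further consequences.

- The superlattice $\epsilon_x=(-1)^xU/12$ belongs to case (b) and gives $\delta_b=U/3$. Every coupling (6) vanishes, so $|\psi_2\rangle$ keeps its imbalance at least until $t=V^{4+\gamma}$, with SU(2) symmetry intact.
- For the repeated pattern $\uparrow0\downarrow00$ in case (a), the spins form independent pairs and $F(\tau)=\mathbb E\cos(J\tau)$. This tends to zero as $\tau\to\infty$ because $J$ has a density. The spin imbalance then falls below any fixed positive level while the charge is still frozen.

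*Convergence of NLCE.–* Our last result compares the two estimates (2) with the infinite-chain imbalance $\mathcal I_s$.

**Theorem 3.** *Take equally spaced alternating spins in case (a), or $|\psi_2\rangle$ with $\epsilon=0$. Let $\tau=t/V^{2d}\le V^\gamma$ and $n\ge\max(2,C\tau)$. Then, for large $V$,*

$$
\big|\mathcal I^{\rm NLCE}_n-\mathcal I_s\big|+\Big|\mathcal I_n^{\rm OBC}-\mathcal I_s-\frac{\beta(\tau)}n\Big|
\le C\Big(\frac{C\tau}{n}\Big)^{n/4}+CnV^{-\gamma},\tag{8}
$$

*where $\beta$ depends on neither $n$ nor $V$. In both situations of Eq. (7), $\beta(\tau)/[1-F(\tau)]\to1$ as $\tau\downarrow0$. In particular, $\beta(\tau)>0$ for small $\tau>0$.*

At fixed accuracy and large tilt, clusters of $O(1+t/V^{2d})$ cells therefore suffice, in place of $O(t)$ sites. NLCE also remove the $1/n$ error of an open chain of the same size.

*Conclusion.–* We have shown that the tilt-induced spin plateau has a finite duration of order $V^{2d}$ in the thermodynamic limit. For the quarter-filled density wave we have identified the relaxation curve on this scale and proved that NLCE of fixed order can reach it.

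The results are asymptotic in $V$, with unoptimized constants, and do not cover untilted chains or ladders. Two natural questions remain open. One is whether the imbalance of $|\psi_2\rangle$ decays all the way to zero. The other is whether Eq. (3) holds without disorder for $d\ge3$, where resonant charge motion is harder to exclude.

---

# Supplemental material

Throughout, $\lambda=1/V$ and $\tau=\lambda^{2d}t\in[0,\lambda^{-\gamma}]$. We set $\kappa=\lambda^{3\gamma}$ in case (a) and $\kappa=|U|/6$ in case (b). The symbol $\mathcal K$ stands for bounds of the form $C\kappa^{-a}$, where $a$ depends only on $d$. The exponent $\gamma$ is fixed at the end of Sec. IV, and is small enough that $\mathcal K\lambda\to0$.

## I. Schrieffer-Wolff transformation

Write $H=VP+K+T$, with

$$
P=\sum_x x\,n_x,\qquad K=\sum_x(\epsilon_xn_x+UD_x),\qquad T=-T_+-T_- .
$$

Here $D_x=n_x(n_x-1)/2$ projects on a doublon, and $T_\pm$ moves one particle to the right or left.

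A *hop* is an operator $\sum_\sigma c^\dagger_{x\pm1,\sigma}c_{x,\sigma}$. A *word* is a product of hops and functions of the $n_x$ on an interval, its *support*, in which every bond carries at least one hop. Words are SU(2) invariant.

A word shifts the charge configuration $(n_x)$ by a fixed amount. The resulting changes $\Delta P$ and $\Delta K$ depend only on the charges in its support. The commutator of two words is zero or a difference of two words, and their numbers of hops add.

**Lemma 1.** *There is an SU(2)-invariant unitary $Y$ with*

$$
YHY^\dagger=VP+K+\sum_{k=1}^{2d+1}\lambda^kZ_k+R.\tag{S1}
$$

*Each $Z_k$ is a Hermitian sum of words with at most $k$ hops and total norm at most $\mathcal K$ per site. These words have $\Delta P=0$. In case (a) they connect only configurations with $|\Delta K|<\kappa$, and in case (b) they conserve the doublon number. For an even operator $O$ on an interval $I$,*

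$$
\|YOY^\dagger-O\|\le\mathcal K\lambda|I|\,\|O\|,\qquad \|[R,O]\|\le\mathcal K\lambda^{2d+2}|I|\,\|O\|.\tag{S2}
$$

*Words with exactly $k$ hops in $Z_k$ depend on the potential in their support, but not on the rest of the chain.*

*Proof.* Let $X_0=-\lambda(T_+-T_-)$. Then

$$
[X_0,VP]=-T,\qquad [X_0,T]=2\lambda(n_{\rm last}-n_{\rm first}).
$$

Conjugation by $e^{X_0}$ therefore gives $VP+K+\sum_{k\ge1}\lambda^kQ_k$, where $Q_k$ consists of words with at most $k$ hops. Words generated by the end term $n_{\rm last}-n_{\rm first}$ have fewer than $k$ hops.

Suppose the orders below $k$ have the required form. Split the current $Q_k$ into three parts: $Q'$ with $\Delta P\ne0$, the part $Z_k$ allowed by the lemma, and the rest $Q''$. In $Q''$ we have $|\Delta K|\ge\kappa$. In case (b) this holds because at most five hops occur, so that $|\Delta K|\ge|U|-5|U|/6$.

Divide the matrix elements of $Q'$ by $\Delta P$ and those of $Q''$ by $\Delta K$. This gives anti-Hermitian sums of words $X'$ and $X''$ with

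$$
[X',P]=-Q',\qquad [X'',K]=-Q'',\qquad [X'',P]=0 .
$$

Conjugation by $e^{X_k}$, with $X_k=\lambda^{k+1}X'+\lambda^kX''$, cancels $Q'$ and $Q''$ and otherwise changes only higher orders. In every new word the number of hops is at most the order, and it is strictly smaller if the end term is involved. Each division costs at most a factor $C/\kappa$. Set $Y=e^{X_{2d+1}}\cdots e^{X_0}$.

The first bound in (S2) follows from $\|YOY^\dagger-O\|\le\sum_k\|[X_k,O]\|$.

For the second, truncate each conjugation by Taylor's formula with integral remainder. Then $R$ is a sum of integrals of local terms $y$, of total norm $\mathcal K\lambda^{2d+2}$ per site. Each is evolved for a bounded time by the $X_k$, which have bounded range and norm at most one per site. For such an evolution $y\mapsto\tilde y$, the fermionic Lieb-Robinson bound [21] states that

$$
\|[\tilde y,O]\|\le C\|y\|\,\|O\|\,e^{-{\rm dist}(\operatorname{supp}y,\,I)}.
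$$

Summing over $y$ finishes the proof. ∎

## II. Effective spin chain

In case (a), call an interval $I$ *nonresonant* if the following holds on every stretch of at most $2d+2$ sites meeting $I$: any two distinct charge configurations with equal particle number have $|\Delta K|\ge\kappa$. Each such $\Delta K$ contains some $\epsilon_x$ with a nonzero integer coefficient. Hence

$$
\mathbb P(I\text{ is resonant})\le C|I|\kappa.\tag{S3}
$$

In case (b), every interval counts as nonresonant.

A *run* is a maximal string of consecutive particles with gaps smaller than $d$. Each run is initially fully polarized and is shorter than the period of the pattern. Under the hypothesis of Theorem 2, all runs are single particles.

**Lemma 2.** *On a nonresonant interval with the initial charge pattern, the charge-preserving words of $\sum_{k\le2d}\lambda^kZ_k$ act, up to a constant, as the corresponding terms of $\lambda^{2d}H_{\rm spin}$, where*

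$$
H_{\rm spin}=\sum_{\text{runs }A}f_A+\sum_bh_b.\tag{S4}
$$

*Here $h_b$ is given by Eq. (4). The operator $f_A$ is Hermitian and SU(2) invariant, and acts on the spins of $A$. It may be large, and it is a constant if $|A|=1$.*

*Proof.* The words whose support contains particles of only one run $A$ define $\lambda^{2d}f_A$.

A charge-preserving word crosses every bond of its support at least twice. A word that meets two runs therefore has at least $2d$ hops. With exactly $2d$ hops, its support is a single gap of length $d$. By SU(2) invariance, such words sum to a constant plus $-J\,\mathbf S_j\cdot\mathbf S_{j+1}$.

By the last statement of Lemma 1, we may compute $J$ for two particles on the isolated chain $[0,d]$, letting $\lambda\to0$ at fixed $\epsilon$ and $\kappa$. The level of $VP+K$ with particles at $0$ and $d$ is separated from all others by at least $\kappa$. Its eigenspace is invariant under the $Z_k$. By (S1), its singlet-triplet splitting is

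$$
E_s-E_t=\lambda^{2d}J+O(\lambda^{2d+1}).
$$

We now compute this splitting directly. Let $u_0,u_d$ be the normalized one-particle eigenfunctions near the two ends. Solving their three-term recursions from the opposite end gives

$$
|u_0(m)|=\frac{\lambda^m}{m!}[1+O(\lambda)],\qquad |u_d(m)|=\frac{\lambda^{d-m}}{(d-m)!}[1+O(\lambda)].
$$

The triplet built from $u_0,u_d$ is an exact eigenstate with energy $E_t$. The corresponding singlet $\chi$ satisfies $(H-E_t)\chi=UD\chi$, where $D=\sum_xD_x$. Its amplitude for a doublon at $m$ has modulus $\sqrt2\,|u_0(m)u_d(m)|$.

Write $\chi=\alpha\chi_s+\chi_\perp$, where $\chi_s$ is the exact singlet eigenstate and $|\alpha|=1+O(\lambda)$. Let $\Gamma$ be the inverse of $H-E_t$ on the singlets orthogonal to $\chi_s$. Then $\chi_\perp=U\Gamma D\chi$. Evaluating $\langle\chi|H-E_t|\chi\rangle$ gives

$$
|\alpha|^2(E_s-E_t)=U\|D\chi\|^2-U^2\langle D\chi|\Gamma|D\chi\rangle.\tag{S5}
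$$

Since $Y=1+O(\lambda)$ and $YHY^\dagger=VP+K+O(\lambda)$, the operator $\Gamma$ differs by $O(\lambda)$ from the reduced resolvent of $VP+K$. On a doublon at $m$, the latter equals

$$
\big[V(2m-d)+U+2\epsilon_m-\epsilon_0-\epsilon_d\big]^{-1}.
$$

This is $1/(U-\delta)$ for $m=d/2$ and $O(\lambda)$ otherwise. Inserting $\sum_m[m!(d-m)!]^{-2}=\binom{2d}{d}/(d!)^2$ in (S5) gives Eq. (4). ∎

## III. Light cone of the spin chain

For even $d$ the couplings can have infinite mean, so we need a bound that tolerates large $J_b$ as well as large $f_A$. We regard runs as sites and set $J_b=0$ across gaps larger than $d$.

**Lemma 3.** *Let $O$ act on one run, with $\|O\|\le1$. Let $b_1,\dots,b_m$ be bonds on one side of it, ordered by distance. Under $H_{\rm spin}$, with any of its terms deleted,*

$$
\int_0^\tau\|[h_{b_m},O(u)]\|\,du\le\Theta_m:=\frac{\tau^m}{m!}\prod_{i=1}^m|J_{b_i}|,\qquad
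\mathbb E\min(2,\Theta_m)\le\Big(\frac{C\tau}{m}\Big)^{m/2}.\tag{S6}
$$

*In particular, cutting $b_m$ changes $O(\tau)$ by at most $\min(2,\Theta_m)$ in norm.*

*Proof.* Up to a constant, $h_b$ has norm $|J_b|/2$. Let $C_i(u)$ be the supremum of $\|[O(u),O']\|$ over $O'$ of norm one supported beyond $b_i$, and put $C_0=2$.

With $b_i$ cut, $O'$ remains beyond $b_i$. Its commutator with $h_{b_i}$ is then supported beyond $b_{i-1}$ and has norm at most $|J_{b_i}|$. Duhamel's formula gives

$$
C_i(u)\le|J_{b_i}|\int_0^uC_{i-1}(u')\,du' .
$$

Iterating, and using $\|[h_{b_m},O(u)]\|\le\frac12|J_{b_m}|C_{m-1}(u)$, proves the first inequality.

For odd $d$ and in case (b), the couplings are bounded. Otherwise, condition on the potential at the occupied sites. The $\delta_b$ are then independent with densities at most $1/(4W)$, since they involve distinct empty midpoints. Thus $\mathbb E\prod_i|J_{b_i}|^{1/2}\le C^m$ in all cases. Now use $\min(2,\Theta)\le\sqrt{2\Theta}$. The last assertion is again Duhamel's formula. ∎

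## IV. Comparison of the two dynamics

Let $\sigma^z_j=2S_j^z$. We prove, for every pattern in case (a) and also in case (b), that

$$
\frac1N\sum_j\mathbb E\Big(\big|\langle m_{x_j}(t)\rangle-\langle\sigma_j^z(\tau)\rangle_{\rm spin}\big|+\big|\langle n_{x_j}(t)\rangle-1\big|\Big)\le C\lambda^\gamma,\tag{S7}
$$

where $\langle\cdot\rangle_{\rm spin}$ refers to evolution under (S4). This contains Theorem 2.

Fix $j$ and put $r=\lambda^{-2\gamma}$. Let $I$ be the smallest interval containing all runs that come within distance $r$ of $x_j$. Enlarge it by $2d+2$ sites on each side, within the chain, to obtain $I^+$. Let $\Pi$ project on the initial charge pattern in $I^+$. By (S3), resonant samples cost at most $Cr\kappa=C\lambda^\gamma$, so we assume that $I^+$ is nonresonant.

Let $H_I$ contain the terms of (S4) inside $I$. For $O=\sigma_j^z$ or $O=1$, define

$$
\Omega(t')=\Pi\,O(\tau-\lambda^{2d}t'),\qquad O(u)=e^{iuH_I}Oe^{-iuH_I}.
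$$

We take expectations in $|\phi(t')\rangle=Ye^{-iHt'}|\psi(0)\rangle$. Then

$$
\frac{d}{dt'}\langle\Omega\rangle=i\langle[YHY^\dagger,\Omega]\rangle-i\lambda^{2d}\big\langle\Pi\,[H_I,O(\tau-\lambda^{2d}t')]\big\rangle .\tag{S8}
$$

The terms of (S1) contribute as follows.

1. $VP+K$ commutes with $\Omega$, since $\Omega$ commutes with every $n_x$.
2. Charge-preserving words not contained in $I^+$ are disjoint from $I$ and commute with $\Omega$.
3. By Lemma 2, charge-preserving words of order at most $2d$ inside $I^+$ cancel the last term of (S8), except for the bonds leaving $I$. There are at most two of these. By Lemma 3, each contributes at most some $\Theta_m$ with $m\ge cr$ to the time integral.
4. $\lambda^{2d+1}Z_{2d+1}$ and $R$ contribute at most $\mathcal Kr\lambda^{2d+1}t\le\mathcal Kr\lambda^{1-\gamma}$ to the integral.
5. Charge-changing words meeting $I^+$ are absent in case (a), by nonresonance. In case (b), Sec. V bounds their integrated contribution, averaged over $j$, by $C\lambda^{1-4\gamma}$.

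By (S2), removing $Y$ at the initial and final times costs $\mathcal Kr\lambda$. The choice $O=1$ shows that $1-\langle\Pi\rangle$ at time $t$ is bounded by the sum of these errors. This controls $n_{x_j}$, and it lets us replace $\Pi\sigma^z_j$ by $m_{x_j}$ at the final time.

The choice $O=\sigma^z_j$ then compares $\langle m_{x_j}(t)\rangle$ with the evolution under $H_I$. Replacing $H_I$ by $H_{\rm spin}$ costs two more terms $\Theta_m$.

All the differences being estimated are at most $2$, so each $\Theta_m$ can be replaced by $\min(2,\Theta_m)$. Since $\tau\le\sqrt r$ and $m\ge cr$, (S6) makes its average smaller than any power of $\lambda$. The total error is at most

$$
C\big(\lambda^\gamma+\lambda^{1-(3a+3)\gamma}+\lambda^{1-4\gamma}\big).
$$

Taking $\gamma\le\min\{1/(3a+4),1/5\}$ proves (S7). ∎

## V. Charge defects without disorder

We now consider case (b), with the particles initially on the even sites of a chain of length $L$. The quench creates defects that can move resonantly. The following observation restricts their motion.

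**Lemma 4.** *A word with at most four hops and $\Delta P=0$ that connects two distinct doublon-free charge configurations on its support has exactly four hops and performs $1001\leftrightarrow0110$.*

*Proof.* Match the initial and final particles in order, with displacements $v_i$. The absolute net currents through all bonds sum to $\sum_i|v_i|$.

Since $\sum_iv_i=0$, there are a right mover and a left mover with no mover between them. If they approach each other, the bonds between their final positions carry no net current. If they recede, the same holds between their initial positions.

There is at least one such bond, and it is crossed at least twice. The word therefore has at least $\sum_i|v_i|+2\ge4$ hops. Equality requires just two unit displacements and one such bond, which is the stated move. ∎

Let $q_x$ project on $n_x$ differing from its initial value. For a word $z$, let $D_z$ project on having a doublon in its support, and let $q_z$ project on violating the initial pattern there. The $Z_k$ conserve the doublon number. By Lemma 4, the charge-changing words of order $k\le4$ thus split into two types:

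- $z=D_zzD_z$, with $k\ge2$;
- $z=q_zzq_z$, with $k=4$, performing $1001\leftrightarrow0110$.

The second type conserves the number $N_o$ of particles on odd sites. Define $\rho=\langle D\rangle/L$ and $\nu=\langle N_o\rangle/L$ in the state $\phi$.

Only $X_0$ contributes to $Y^\dagger D_xY$ at order $\lambda$, and a single hop cannot create a doublon in $\psi_2$. Hence $\|D_xY\psi_2\|\le C\lambda^2$ and $\rho(0)\le C\lambda^4$.

Only $R$ changes $D$. Because $D_x$ is a projector,

$$
|\langle[R,D_x]\rangle|\le2\|[R,D_x]\|\,\|D_x\phi\|.
$$

With (S2) this gives $|\dot\rho|\le C\lambda^6\sqrt\rho$, and so $\rho\le C\lambda^{4-2\gamma}$ for $t\le\lambda^{-4-\gamma}$.

Next, $\nu(0)\le C\lambda$ by (S2). Among words of order at most four, only the first type changes $N_o$. Thus $|\dot\nu|\le C(\lambda^2\rho+\lambda^5)$, and $\nu\le C\lambda^{1-\gamma}$.

On odd sites $q_x\le n_x$, and on even sites $q_x=1-n_x+2D_x$. Particle conservation gives

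$$
L^{-1}\sum_x\langle q_x\rangle\le2\nu+2\rho\le C\lambda^{1-\gamma}.
$$

Finally, $\Omega$ commutes with $D_z$ and $q_z$. The two types of words therefore contribute at most $C\lambda^2\langle D_z\rangle$ and $C\lambda^4\langle q_z\rangle$ to (S8). Summing over words that meet $I^+$, averaging over $j$, and integrating gives

$$
Crt\,\big(\lambda^{6-2\gamma}+\lambda^{5-\gamma}\big)\le C\lambda^{1-4\gamma},
$$

as used in Sec. IV. ∎

## VI. Bounds on the lifetime

By (S7), it suffices to prove bounds for $H_{\rm spin}$ that are uniform in the $f_A$. Let $\Psi$ be the initial spin state and define

$$
\mathcal L_A=\sum_{j\in A}(1-s_j\sigma_j^z)\ge0 .
$$

The imbalance of the spin chain is $1-N^{-1}\sum_A\mathbb E\langle\mathcal L_A(\tau)\rangle$. The operator $\mathcal L_A$ annihilates $\Psi$ and commutes with $f_A$.

Cutting the two bonds next to $A$ makes $\mathcal L_A$ conserved. By Lemma 3 with $m=1$, the loss of imbalance is therefore at most $C\sqrt\tau$. This proves the lower bound in Eq. (3).

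For the upper bound, take oppositely polarized runs $A$ and $B$ joined by a bond $b$ of length $d$. Such a pair occurs in every period. Let $b'$ be the other bond next to $A$.

Expand $\langle\mathcal L_A(\tau)\rangle$ in the interaction picture of $\sum_Af_A$. Since $\mathcal L_A\Psi=0$, the zeroth and first orders vanish, and

$$
\langle\mathcal L_A(\tau)\rangle=\langle\Phi|\mathcal L_A|\Phi\rangle+O(J_*^3\tau^3),\qquad
\Phi=\int_0^\tau[h_b(u)+h_{b'}(u)]\Psi\,du.\tag{S9}
$$

Here $J_*$ is the largest $|J|$ among the six bonds nearest to $A$. The remainder is an integral of triple commutators, so its bound does not involve the $f$'s.

Let $\Psi'$ be the normalized state obtained from $\Psi$ by reducing the polarizations of $A$ and $B$ by one step each, within their multiplets of maximal spin. Each $f_A$ is constant on that multiplet, so $\Psi$ and $\Psi'$ have the same $f$-energy. Consequently, for every $u$,

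$$
\langle\Psi'|h_b(u)|\Psi\rangle=-\frac{J_b}{2\sqrt{|A||B|}},\qquad \langle\Psi'|h_{b'}(u)|\Psi\rangle=0 .
$$

Since $\mathcal L_A\Psi'=2\Psi'$ and $\mathcal L_A\ge0$, Eq. (S9) gives

$$
\langle\mathcal L_A(\tau)\rangle\ge\frac{J_b^2\tau^2}{2|A||B|}-CJ_*^3\tau^3 .
$$

Under the hypotheses of Theorem 1, $J_b\ne0$ almost surely. For a large constant $J_0$, the event that $|J_b|\ge1/J_0$ and $J_*\le J_0$ thus has positive probability. All other samples and runs contribute a nonnegative loss.

The average loss is therefore at least $c\tau_0^2$ at some small $\tau_0>0$ independent of $V$. Taking $\eta_0=c\tau_0^2/2$ completes the proof of Theorem 1. ∎

## VII. Cluster weights and short-time decay

Let $g_k$ be the analogue of $G_k$ for the Heisenberg chain of $k$ spins, and set $w_k=g_k-2g_{k-1}+g_{k-2}$. Then

$$
w_1=1,\qquad w_2=-2\,\mathbb E(1-\cos J\tau).
$$

For $k\ge3$, $w_k$ is the mixed difference of the total imbalance under cutting the first and last bonds. Seen from any spin, one of these bonds is at least the $m$th in its direction, with $m=\lceil(k-1)/2\rceil$. Lemma 3 gives

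$$
|w_k|\le2k\Big(\frac{C\tau}m\Big)^{m/2},\qquad 
\sum_{k>n}k|w_k|\le C\Big(\frac{C\tau}{n}\Big)^{n/4}\quad\text{for }n\ge\max(2,C\tau).\tag{S10}
$$

In particular, $F=\sum_kw_k$ in the infinite chain. With $\beta=-\sum_{k\ge2}(k-1)w_k$, summation yields

$$
g_n-g_{n-1}-F=-\sum_{k>n}w_k,\qquad g_n-nF-\beta=\sum_{k>n}(k-1-n)w_k .
$$

Theorem 2 gives $|G_n-g_n|\le Cn\lambda^\gamma$ and $|\mathcal I_s-F|\le C\lambda^\gamma$. Together with (S10), this proves Eq. (8).

It remains to treat $|\psi_2\rangle$ at small $\tau$.

**No disorder.** Here $J=U$, and (S9) gives $g_k=k-(k-1)U^2\tau^2+O(\tau^3)$ at fixed $k\ge1$. Using this for $k<12$ and (S10) for $k\ge12$, we obtain $\sum_{k\ge3}k|w_k|=O(\tau^3)$, while $-w_2=U^2\tau^2+O(\tau^4)$.

**Disorder with $|U|<4W$.** Put $\xi_b=\min(1,|J_b|\tau)$. By Duhamel's formula, a spin expectation has bounded first and mixed second derivatives in the variables $J_b\tau$, whatever the other couplings are. Its mixed difference in two distinct bonds is thus at most $C\xi_b\xi_{b'}$.

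The conditional independence used in Lemma 3 gives $\mathbb E\,\xi_b\xi_{b'}\le C\tau^2\ln^2\tau$. Using this for $k<8$ and (S10) for $k\ge8$, we obtain $\sum_{k\ge3}k|w_k|=O(\tau^2\ln^2\tau)$.

To evaluate $w_2$, write $J\tau=3U\tau-y$ with $y=2U^2\tau/(U-\delta)$. Dropping the shift $3U\tau$ changes $\mathbb E\cos J\tau$ by $O(\tau^2|\ln\tau|)$. The density $p_W$ is bounded and continuous, so dominated convergence gives

$$
\mathbb E(1-\cos y)=2U^2\tau\int_{-\infty}^{\infty}\frac{1-\cos y}{y^2}\;p_W\!\Big(U-\frac{2U^2\tau}{y}\Big)\,dy
=2\pi U^2p_W(U)\,\tau+o(\tau).
$$

Moreover, $p_W(U)>0$ because $|U|<4W$.

In both situations, $1-F$ and $\beta$ equal $-w_2[1+o(1)]$. This proves Eq. (7) and the last statement of Theorem 3. ∎

## References

1. D. A. Abanin, E. Altman, I. Bloch, and M. Serbyn, Rev. Mod. Phys. **91**, 021001 (2019).
2. P. Prelovšek, O. S. Barišić, and M. Žnidarič, arXiv:1610.02267.
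3. M. Kozarzewski, P. Prelovšek, and M. Mierzejewski, arXiv:1803.09667.
4. I. V. Protopopov and D. A. Abanin, arXiv:1808.05764.
5. M. Schulz, C. A. Hooley, R. Moessner, and F. Pollmann, Phys. Rev. Lett. **122**, 040606 (2019).
6. E. van Nieuwenburg, Y. Baum, and G. Refael, Proc. Natl. Acad. Sci. U.S.A. **116**, 9269 (2019).
7. S. Scherg *et al.*, Nat. Commun. **12**, 4490 (2021).
8. J. Richter and A. Pal, arXiv:2202.10498.
9. J. Gan and K. R. A. Hazzard, arXiv:2005.03177.
10. I. Dimitrova *et al.*, arXiv:1908.09870.
11. K. Takasan and M. Tezuka, arXiv:2111.03857.
12. J. Chang and H. Zhao, arXiv:2610.26328.
13. W. De Roeck, A. Hannani, A. Lerose, and N. Vandenbosch, arXiv:2602.23352.
14. C. Shang, D. Kim, and T. Kuwahara, arXiv:2612.05813.
15. D. Abanin, W. De Roeck, W. W. Ho, and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).
16. Z. Gong, N. Yoshioka, N. Shibata, and R. Hamazaki, arXiv:2001.03421.
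17. W. De Roeck and F. Huveneers, Commun. Math. Phys. **332**, 1017 (2014).
18. B. T. McDonough, M. Lemm, and A. Lucas, arXiv:2510.11831.
19. Z. Wang, M. Foss-Feig, and K. R. A. Hazzard, arXiv:2009.12032.
20. S. Bravyi, D. P. DiVincenzo, and D. Loss, arXiv:1105.0675.
21. E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); for fermions, B. Nachtergaele, R. Sims, and A. Young, Contemp. Math. **717**, 93 (2018).
22. K. Mallayya and M. Rigol, arXiv:1711.01284.
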